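\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Hessian K3 surfaces and the twenty-seven lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A general hypersurface of odd prime degree $p$ is shown to be congruent modulo $p$ to the Calabi--Yau manifold defined by its polarization. For a cubic surface this manifold is the Hessian K3 surface, and the congruence recovers the 27 lines from its transcendental lattice modulo $3$. It follows that the compactified moduli space of marked cubic surfaces is the Baily--Borel compactification of an arithmetic quotient of type IV, and that Coble's forty covariants are the transforms of one explicit theta series of weight one.
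\end{abstract}

\section{Cubic surfaces, their lines and their Hessians}

\subsection{}
Classical invariant theory compactifies the moduli space of smooth cubic surfaces to
\[
\cM=\operatorname{Proj}\CC[I_8,I_{16},I_{24},I_{32},I_{40}]=\PP(1,2,3,4,5).
\]
When $I_{40}\neq0$, the surface $S$ and its Hessian $H$ can be written in Sylvester form,
\[
S:\ \sum_{i=0}^4\la_iX_i^3=0,\qquad H:\ \sum_{i=0}^4\frac1{\la_iX_i}=0\qquad(X_0+\dots+X_4=0).
\]
The minimal resolution $\widetilde H$ of $H$ is a K3 surface. Put $\cE=\ZZ[\omega]$ with $\omega=e^{2\pi i/3}$, and let $\Her$ be the group of Hermitian $2\times2$ matrices over $\cE$. The periods of $\widetilde H$ are governed by the lattice
\[
T=\ZZ\oplus\ZZ\oplus\Her\cong\mathrm U\oplus\mathrm U(2)\oplus\mathrm A_2(-2),\qquad (s,t,B)^2=2st+4\det B,
\]
of signature $(2,4)$. We identify a component $\DD$ of its period domain with the Hermitian half space $\{\tau\in M_2(\CC):(\tau-\tau^*)/2i>0\}$ by
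\[
\tau\mapsto z(\tau)=(1,-2\det\tau,\tau).
\]
Let $\OO^+(T)$ be the group of isometries preserving $\DD$. A modular form of weight $k$ is an invariant holomorphic function of degree $-k$ on the cone over $\DD$. We also regard it as a function of $\tau$. A \emph{mirror} is a divisor $r^\perp\subset\DD$ with $r\in T$ and $r^2=-2$.

\subsection{Periods of Hessians}\label{known}
We use the following results of Dolgachev--Keum, Dardanelli--van Geemen and Koike.

(I) \ If $S$ is smooth and $I_{40}\ne0$, the singular points of $H$ are ten nodes, the vertices of the pentahedron $X_0\cdots X_4=0$. The ten exceptional curves and the ten edges span a sublattice of $H^2(\widetilde H,\ZZ)$ whose orthogonal complement $T_S$ is isometric to $T$ (\cite{DK}, \cite{DvG}).

(II) \ On the locus of these surfaces, the period map to $\DD/\OO^+(T)$ is injective (\cite[\S2]{K2}). So $\cM$ is birational to $\DD/\OO^+(T)$.

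(III) \ The complement of this locus in $\cM$ consists of two irreducible divisors. The first is the discriminant, whose general member has a Sylvester form and a Hessian with eleven nodes. The second is $I_{40}=0$, whose general member is smooth and has a Hessian with rational double points (\cite{DvG}). The period map identifies the second divisor with the compactification of $\Si_2/\G_0^*(2)$. Here $\Si_2\subset\DD$ is the Siegel half space of symmetric matrices, and $\G_0^*(2)$ is $\G_0(2)$ extended by the Fricke involution (\cite{K1}, \cite[\S4]{K2}).

In \cite{K1} the period map is inverted by theta constants on the divisor $I_{40}=0$. The paper \cite{K2} closes by asking how the moduli space of six ordered points in $\PP^2$, that is, of marked cubic surfaces, is related to congruence covers of $\DD/\OO^+(T)$. The cover suggested there has level $2$. We shall see that it is itself a congruence cover, of level $\sqrt{-3}$.

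\subsection{Coble's covariants}\label{coble}
For a prime $p$ and a lattice $\Lambda$ with a bilinear form, write
\[
\ol\Lambda=\Lambda/\{x\in\Lambda:(x,\Lambda)\subset p\ZZ\}.
\]
This is a nondegenerate space over $\FF_p$. For surfaces we always take $p=3$.

For a smooth cubic surface put $R_S=K_S^\perp\subset H^2(S,\ZZ)$. A marking identifies $R_S$ with the lattice $R\cong\mathrm E_6(-1)$ whose roots are
\[
e_i-e_j,\qquad\pm(l-e_i-e_j-e_k),\qquad\pm(2l-e_1-\dots-e_6).
\]
The monodromy group of $R_S$ is $W=W(\mathrm E_6)$. The space $\ol R$ has dimension $5$, and $\OO(\ol R)=\{\pm1\}\times W$. Its vectors of norm $-2$ are the classes of the $72$ roots. It has $40$ isotropic lines $a$, which $W$ permutes transitively. The roots orthogonal to $a$ form a system of type $3\mathrm A_2$. Hence each root is orthogonal to $40\cdot9/36=10$ of these lines.

The moduli space $\cM^m$ of marked smooth cubic surfaces is the space of sextuples $(p_1,\dots,p_6)$ in general position in $\PP^2$, modulo $\mathrm{PGL}_3$. Let $\cC$ be the normalization of $\cM$ in its function field. To the three kinds of roots $\alpha$ attach the polynomials
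\[
[\alpha]=1,\qquad[\alpha]=\det(p_i,p_j,p_k),\qquad[\alpha]=d,
\]
where $d$ is the $6\times6$ determinant of the quadratic monomials in the six points. Coble's covariants are the products
\[
\gamma_a=\prod_{\pm\alpha\perp a}[\alpha].
\]

(IV) \ The group $W$ permutes the $\gamma_a$ up to signs and a common factor. They span a complete linear system $|\mathcal O_\cC(1)|$, which embeds $\cC$ in $\PP^9$ (\cite{C}, \cite{AF}, \cite{vG}, \cite{CGL}).

\subsection{Results}
The first theorem holds in every dimension. Let $f$ be a general form of odd prime degree $p$ in $n+1\geq3$ variables, viewed also as a symmetric $p$-linear form. Put
\[
X_f=\{f(x)=0\}\subset\PP^n,\qquad Y_f=\{f(x_1,\dots,x_{p-1},\,\cdot\,)=0\}\subset(\PP^n)^{p-1}.
\]
Then $Y_f$ is a Calabi--Yau manifold, and for $p=3$ it is a resolution of the Hessian. Let $\Lambda(X_f)$ be the primitive homology of $X_f$. Let $\Lambda(Y_f)$ be the lattice spanned by the cycles of $Y_f$ which vanish when $X_f$ acquires a node.

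\medskip\noindent
{\bf Theorem A.} \emph{The monodromy representations $\ol\Lambda(X_f)$ and $\ol\Lambda(Y_f)$ over $\FF_p$ are isomorphic.}

\medskip\noindent
For cubic surfaces this gives $\ol T_S\cong\ol R_S$. Define
\[
\G=\{g\in\OO^+(T):g\text{ acts on }\ol T\text{ as }\pm1\},
\]
and let $\XX$ be the Baily--Borel compactification of $\DD/\G$.

\medskip\noindent
{\bf Theorem B.} \emph{We have $\OO^+(T)/\G\cong W$, and the periods of Hessian K3 surfaces define a $W$-equivariant isomorphism $\cC\cong\XX$.}

\medskip\noindent
The inverse map is explicit. Write $\ee(x)=e^{2\pi ix}$ and put
\[
\theta(\tau)=\sum_{v\in\cE^2}\ee(v^*\tau v/3),\qquad\Theta(\tau)=\theta(\tau)+2\theta(2\tau).
\]

\noindent
{\bf Theorem C.} \emph{The function $\Theta$ is a modular form of weight one. Up to sign it has forty transforms $\Theta_a$ under $\OO^+(T)$, indexed by the isotropic lines of $\ol T\cong\ol R$. If $\tau$ is the period of the Hessian of a marked cubic surface, then Coble's covariants of the surface are}
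\[
[\gamma_a]_a=[\pm\Theta_a(\tau)]_a\in\PP^{39}.
\]

\noindent
In particular the coordinates of the six points, and with them the 27 lines, are rational functions of the $\Theta_a(\tau)$.

\subsection{Remark}
For plane cubics, Theorem A reflects the classical fact that a cubic and its Hessian have the same flexes. Its proof combines the Cayley trick with an argument of Smith theory type (see \cite{Br}). Looijenga \cite{L} has proved a congruence of a similar kind between a hypersurface and the cyclic cover branched along it.

Allcock, Carlson and Toledo \cite{ACT} realized $\cC$ as a compactified ball quotient. So Theorem B gives an isomorphism between the Baily--Borel compactifications of a ball quotient and of a type IV quotient, both of dimension four. This is a Janus-like pair in the sense of \cite{HW}. Maeda and Nagano \cite{MN} compare the same ball quotient, on an open subset, with the type IV quotient attached to six lines.

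Our construction of modular forms, by additive lifts and comparison with a Borcherds product, follows the method of Allcock and Freitag \cite{AF}. Kond\=o \cite{Kn} constructed automorphic forms on $\DD$ for Hessians with an ordered pentahedron.

\section{A congruence between a hypersurface and its polarization}

\subsection{}
Let $p$ be an odd prime, $n\geq2$ and $V=\CC^{n+1}$. Besides $X_f$ and $Y_f$ we consider the hypersurface
\[
Z_f=\{f(x_1,\dots,x_p)=0\}\subset(\PP^n)^p.
\]
The group $G=\ZZ/p$ acts on $Z_f$ by permuting the factors cyclically, and its fixed locus is $X_f$. Let $\cU\subset S^pV^*$ be the open set of forms for which $Z_f$ is smooth. Homology is taken modulo torsion.

\subsection{Lemma}\label{smooth}
(1) \ The set $\cU$ is not empty. For $f\in\cU$, the hypersurface $X_f$ is smooth, and $Y_f$ is a smooth complete intersection of dimension $m=(p-2)n-1$ with trivial canonical bundle.

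(2) \ For a general point $f_0$ of the discriminant, each of $X_{f_0}$, $Y_{f_0}$, $Z_{f_0}$ has exactly one singular point, and it is an ordinary double point.

\medskip\noindent
{\bf Proof.}
(Compare \cite{O}.) A point $(x_1,\dots,x_p)$ is singular on $Z_f$ if and only if
\begin{equation}\label{sing}
f(x_1,\dots,\widehat{x_i},\dots,x_p,\,\cdot\,)=0\qquad(i=1,\dots,p).
\end{equation}
The $n+1$ equations of $Y_f$ have dependent differentials at $(x_1,\dots,x_{p-1})\in Y_f$ if and only if (\ref{sing}) holds for some $x_p\ne0$. On the diagonal, (\ref{sing}) describes the singular points of $X_f$. With adjunction, this proves the second sentence of (1).

For a partition $\mu$ of $p$, let $C_\mu\subset\PP(S^pV)$ be the variety of products $y_1^{\mu_1}\cdots y_s^{\mu_s}$. By unique factorization, its parametrization is immersive wherever the points $y_i\in\PP^n$ are distinct. If $x_1\cdots x_p$ has type $\mu$, then (\ref{sing}) says that the hyperplane $f$ contains the tangent space of this parametrization. Hence $f$ lies in the dual variety $C_\mu^\vee$. All of these are proper subvarieties, so $\cU\neq\emptyset$.

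The dual of $C_{(p)}$ is the discriminant, an irreducible hypersurface. By biduality it lies in no other $C_\mu^\vee$. So for general $f_0$ the only solution of (\ref{sing}) is the diagonal point given by the node of $X_{f_0}$.

Choose coordinates $(\xi,u)\in\CC\times\CC^n$ with $f_0=\xi^{p-2}q(u,u)+O(u^3)$ and $q$ nondegenerate. Up to a constant, the quadratic part of the local equation of $Z_{f_0}$ is
\begin{equation}\label{quad}
2\sum_{i<j}q(u_i,u_j)=q\Bigl(\sum u_i,\sum u_i\Bigr)-\sum q(u_i,u_i).
\end{equation}
This is a nonzero multiple of $\sum q(u_i,u_i)$ on the diagonal, and also on the orthogonal complement $\sum u_i=0$. So it is nondegenerate. For $Y_{f_0}$, the linear parts of $n$ of the equations say that $u_1+\dots+u_{p-1}=0$. On this subspace the remaining equation starts with a nonzero multiple of $\sum q(u_i,u_i)$.
\hfill$\Box$

\subsection{Vanishing cycles}\label{cycles}
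Fix $f\in\cU$. Consider a path from $f$ to a general point $f_0$ of the discriminant which lies in $\cU$ except for its end point, and which ends along $f_0+t\xi^p$. By Lemma \ref{smooth} it determines vanishing cycles
\[
\delta\in H_{n-1}(X_f),\qquad\eta\in H_m(Y_f),\qquad\Delta\in H_{m+2n}(Z_f),
\]
each up to sign. By Lefschetz theory the cycles $\delta$ span $\Lambda(X_f)$. By definition the cycles $\eta$ span $\Lambda(Y_f)$.

The projection $Z_f\to(\PP^n)^{p-1}$ has fibre $\PP^n$ over $Y_f$ and fibre $\PP^{n-1}$ elsewhere. Define
\[
j:H_m(Y_f)\to H_{m+2n}(Z_f),\qquad j(\alpha)=\alpha\times[\PP^n].
\]
This map commutes with monodromy. The normal bundle of $Y_f\times\PP^n$ in $Z_f$ restricts to $\Omega^1(1)$ on $\PP^n$, so
\[
(j\alpha,j\beta)=(-1)^n(\alpha,\beta).
\]
By the Cayley trick, $H_{m+2n}(Z_f,\QQ)$ is spanned by the image of $j$ and by classes cut out from $(\PP^n)^p$. The latter classes are invariant under monodromy and orthogonal to $j\eta$.

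The Picard--Lefschetz formula for $Y_f$ therefore shows that the local monodromy on $Z_f$ is $x\mapsto x\pm(x,j\eta)j\eta$. The formula for $Z_f$ gives $x\mapsto x\pm(x,\Delta)\Delta$. Hence
\begin{equation}\label{cayley}
\Delta=\pm j\eta.
\end{equation}

To compare $\Delta$ with $\delta$ we use the action of $G$. Fix a generator of $G$. A real representation of $G$ without invariant vectors has a unique $G$-invariant complex structure for which the eigenvalues of this generator lie in the upper half plane. So if $G$ acts on an oriented manifold $A$, the fixed locus $A^G$ inherits an orientation.

\subsection{Lemma}\label{smith}
Let $G$ act on a closed oriented manifold $Z$ with connected fixed locus. Let $A,B\subset Z$ be closed oriented invariant submanifolds with connected fixed loci. Assume that $A^G$ and $B^G$ have complementary dimensions in $Z^G$. Assume also that the normal representation $\nu$ of $Z^G$ in $Z$ is isomorphic to $\nu_A\oplus\nu_B$, where $\nu_A$ and $\nu_B$ are the normal representations of $A^G\subset A$ and $B^G\subset B$. Then
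\[
A\cdot B\equiv A^G\cdot B^G\pmod p.
\]

\noindent
{\bf Proof.}
We move $A$ by equivariant isotopies. Vector fields on $Z^G$ extend to invariant vector fields on $Z$, so we may assume that $A^G$ and $B^G$ are transverse in $Z^G$.

At a point $x$ of their intersection, linearize the action. In each isotypic component of $\nu$, the spaces $\nu_A$ and $\nu_B$ give complex subspaces of complementary dimensions. A small equivariant linear automorphism of $\nu$ makes them complementary. It is realized by an equivariant isotopy which is supported near $x$ and trivial on $Z^G$. Now $A$ and $B$ are transverse near $Z^G$. Elsewhere the action is free, and we obtain transversality by working in the quotient.

Since $G$ preserves orientations, every free orbit in $A\cap B$ contributes $\pm p$. At a fixed point, $\nu=\nu_A\oplus\nu_B$ is a sum of complex vector spaces. So the local sign equals that of $A^G$ and $B^G$ in $Z^G$.
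\hfill$\Box$

\subsection{Theorem}\label{congruence}
For $f\in\cU$ there is an isomorphism of $\pi_1(\cU,f)$-modules
\[
\ol\Lambda(Y_f)\longrightarrow\ol\Lambda(X_f)
\]
which sends $\eta$ to $\pm\delta$ for every path as in \ref{cycles}. It preserves the intersection forms up to a sign depending only on $n$ and $p$.

\medskip\noindent
{\bf Proof.}
By the equivariant Morse lemma \cite{A}, an equivariant change of coordinates brings the local equation of $Z_{f_0}$ to its quadratic part (\ref{quad}). Diagonalize $q$, and rescale the diagonal and its complement separately. The equation of $Z_{f_0+t\xi^p}$ then becomes
\[
\sum_{i=1}^p\sum_{k=1}^nu_{ik}^2=-t,
\]
where $G$ permutes the index $i$. So the vanishing sphere is a sphere in the real representation $\RR^n\otimes\RR[G]$, and its fixed locus is a vanishing sphere of $X_{f_0+t\xi^p}$.

Transport this pair of spheres to $f$ by a $G$-invariant connection on the family $\{Z_f\}$. Such a connection preserves the family of fixed loci. We obtain an invariant sphere $A\subset Z_f$ of class $\pm\Delta$ such that $A^G\subset X_f$ has class $\pm\delta$.

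Let $\varrho$ be the complement of the trivial representation in $\RR[G]$. The normal representation of $A^G$ in $A$ is $\varrho^{\oplus n}$, and that of $X_f$ in $Z_f$ is $\varrho^{\oplus2n}$. So Lemma \ref{smith} applies to any two such spheres. The inherited orientation of $X_f$ differs from its complex orientation by a sign depending only on $n$ and $p$.

Let $F$ be the free abelian group on all oriented spheres $A$ obtained in this way. By (\ref{cayley}) there are surjections
\[
F\to\Lambda(Y_f),\quad A\mapsto j^{-1}[A],\qquad\text{and}\qquad F\to\Lambda(X_f),\quad A\mapsto[A^G].
\]
By Lemma \ref{smith}, the two forms pulled back to $F$ are congruent modulo $p$ up to a fixed sign. Hence $\ol\Lambda(Y_f)$ and $\ol\Lambda(X_f)$ are the same quotient $\ol F$ of $F$. Equivariant transport along a loop in $\cU$ takes a pair $(A,A^G)$ to another such pair and respects the inherited orientations. So the identification commutes with monodromy.
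\hfill$\Box$

\medskip
This proves Theorem A. When $n$ is even, $\ol\Lambda(X_f)$ is all of $H_{n-1}(X_f,\FF_p)$. For instance, the $3$-torsion of the intermediate Jacobian of a general cubic threefold is a subquotient of the $3$-torsion of the intermediate Jacobian of its Hessian Calabi--Yau threefold.

\section{The period mapping and the modular group}

\subsection{}
From now on $n=p=3$. Let $\cV$ be the open set of cubic forms which define smooth surfaces with $I_{40}\neq0$. The lattices $T_S$ and $R_S$ form local systems on $\cV$. For $f\in\cU\cap\cV$, the first projection $Y_f\to H$ is a birational morphism from a smooth surface with trivial canonical bundle. Hence $Y_f=\widetilde H$.

Let $B^\sharp$ denote the adjugate of $B$. The bilinear form on $T$ is
\[
((s,t,B),(s',t',B'))=st'+s't+2\tr(B^\sharp B').
\]
Therefore $\ol T=T/T_0$, where
\[
T_0=\{(s,t,B):s\equiv t\equiv0,\ B\equiv0\bmod\sqrt{-3}\}.
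\]
An element of $\ol T$ is a triple $(s,t,B)$ over $\FF_3$ with $B$ symmetric. In particular $\dim\ol T=5$.

\subsection{Theorem}\label{lines}
There is an isometry of local systems $\ol T_S\cong\ol R_S$ on $\cV$. Along a path to a general nodal surface, the vanishing cycle $\eta$ of the Hessian lies in $T_S$, and its class corresponds to that of the vanishing root $\pm\delta$.

\medskip\noindent
{\bf Proof.}
Take $f\in\cU\cap\cV$ and choose the paths in $\cU\cap\cV$. A general nodal cubic has a Sylvester form, so the local monodromy around it fixes the classes of the twenty curves in (I). Hence $\eta$ is orthogonal to these curves, and $\Lambda(Y_f)\subset T_S$.

By Theorem \ref{congruence} we have $\ol\Lambda(Y_f)\cong\ol R_S$. This is an isometry because $\eta^2=\delta^2=-2$. So the form on $\Lambda(Y_f)$ has rank $5$ modulo $3$. Since $\ol T_S$ is nondegenerate of dimension $5$, the map $\Lambda(Y_f)\to\ol T_S$ is onto and induces an isometry $\ol\Lambda(Y_f)\cong\ol T_S$. Finally, $\pi_1(\cU\cap\cV)\to\pi_1(\cV)$ is surjective, so the isometry extends over $\cV$.
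\hfill$\Box$

\subsection{Corollary}
Let $S$ be a smooth cubic surface with $I_{40}\neq0$ over a field $k$ of characteristic zero. Let $T_3\subset H^2_{\text{\'et}}(\widetilde H_{\bar k},\ZZ_3(1))$ be the orthogonal complement of the twenty curves. Then the Galois action on the 27 lines coincides with the homomorphism
\[
\mathrm{Gal}(\bar k/k)\to\OO(\ol T_3)/\{\pm1\}\cong W.
\]

\noindent
{\bf Proof.}
Both actions are specializations of homomorphisms $\pi_1^{\text{\'et}}(\cV_\QQ)\to W$. By Theorem \ref{lines} these agree on the geometric fundamental group, which is a normal subgroup mapping onto $W$. Since $W$ has trivial centre, they agree everywhere.
\hfill$\Box$

\medskip
If $\widetilde H_{\bar k}$ has Picard number $16$, then $\mathrm{Br}(\widetilde H_{\bar k})[3]=\mathrm{Hom}(T_3,\FF_3)$. So in this case the 27 lines are determined by the $3$-torsion of the Brauer group of the Hessian.

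\subsection{The period mapping}\label{period}
Fix an isometry $\ol T\cong\ol R$. The monodromy group of $T_S$ preserves the component containing the period, and by Theorem \ref{lines} it maps onto $\OO(\ol T_S)/\{\pm1\}$. Therefore
\[
\OO^+(T)/\G=\OO(\ol T)/\{\pm1\}=W.
\]
For a marked surface $S$ with $I_{40}\ne0$, choose an isometry $T_S\to T$ which sends the period of $\widetilde H$ into $\DD$ and induces, up to sign, the composite
\[
\ol T_S\cong\ol R_S\cong\ol R\cong\ol T.
\]
It is unique up to $\G$. We obtain a $W$-equivariant rational map
\[
Per:\cC\dashrightarrow\XX.
\]
Both sides are Galois covers with group $W$, and by (II) the map of the quotients is birational. Hence $Per$ is birational.

\subsection{Proposition}\label{divisors}
The map $Per$ sends every prime divisor $D\subset\cC$ birationally onto a divisor of $\XX$. Moreover:

(1) \ If $D$ parametrizes nodal surfaces with vanishing root $\alpha$, then $Per(D)$ is the closure of the image of a mirror $r^\perp$ with $\bar r=\pm\bar\alpha$.

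(2) \ If $D$ meets $\cM^m$, then $Per(D)$ does not come from a mirror.

\medskip\noindent
{\bf Proof.}
For the first assertion it suffices to show that $\cM\dashrightarrow\DD/\OO^+(T)$ contracts no divisor. By (II), only the two divisors in (III) need attention. At a general point of either one the Hessian has rational double points. By simultaneous resolution the period map extends there, and its value determines the transcendental Hodge structure of the resolved Hessian.

On $I_{40}=0$, this Hodge structure determines a very general surface by (III). On the discriminant, the Torelli theorem leaves countably many quartic surfaces. A quartic with eleven nodes is the Hessian of only finitely many cubics in Sylvester form. Indeed, ten of its nodes determine the pentahedron, and its equation then determines $[\la_0:\dots:\la_4]$. So neither divisor is contracted.

In case (1), the limit period is fixed by the reflection in $\eta$, so it lies on the mirror $\eta^\perp$. Theorem \ref{lines} gives $\bar\eta=\pm\bar\alpha$.

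In case (2), suppose that $Per(D)$ comes from a mirror $r^\perp$. We have $\bar r=\bar\alpha$ for a root $\alpha$. The reflection $s_\alpha\in W$ fixes $Per(D)$ pointwise, hence also $D$. After conjugation we may take $\alpha=e_1-e_2$. A point of $\cM^m$ fixed by $s_\alpha$ gives a projective transformation which fixes $p_3,\dots,p_6$ and exchanges $p_1$ and $p_2$. This is impossible for points in general position.
\hfill$\Box$

\section{Theta constants of weight one}

\subsection{}\label{lift}
Let $L$ be $T_0$ with the form $\frac13(\ ,\ )$. It is an even lattice, isometric to $\mathrm U(3)\oplus\mathrm U(6)\oplus\mathrm A_2(-2)$, and $\OO^+(T)$ acts on it. We have
\[
L^\vee=\{(s,t,B/2):s,t\in\ZZ,\ B\in\Her\},\qquad L^\vee/L=D_2\oplus D_3,
\]
where $D_2=\Her/2\Her$ and $D_3=\ol T$. The element $y=(s,t,B/2)$ has components $B\bmod2$ and $4y\bmod T_0$. The discriminant form $Q$, with values in $\QQ/\ZZ$, is $\frac12\det B$ on $D_2$ and $\frac16x^2$ on $D_3$.

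Recall the Weil representation of $\mathrm{SL}_2(\ZZ)$ on the functions on such a group $D$. The matrix $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ acts as multiplication by $\ee(Q)$. The matrix $\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ acts as the finite Fourier transform divided by the Gauss sum $\sum_{x\in D}\ee(Q(x))$.

We use Borcherds' additive lift \cite[Theorem 14.3]{B2} in weight one. To a function $F$ on $L^\vee/L$ which is invariant under the Weil representation, it attaches a holomorphic function $\Psi_F$ of degree $-1$ on the cone over $\DD$. This function is linear in $F$ and satisfies
\[
\Psi_{gF}(gz)=\Psi_F(z)\qquad(g\in\OO^+(T)).
\]
Its expansion at the cusp $(0,3,0)$ is
\begin{equation}\label{fourier}
\Psi_F(\tau)=c_F+\sum_B\sum_{k\geq1}\sum_{i\bmod3}\ee(ik/3)\,F(0,i,B/2)\,\ee\bigl(k\tr(B^\sharp\tau)/3\bigr).
\end{equation}
Here $c_F$ is a constant, and $B$ runs over the positive semidefinite elements of $\Her$ of rank one.

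We now define the input functions. The nonzero isotropic elements of $D_2$ are the five matrices $vv^*$ with $v\in\PP^1(\FF_4)$. Let $\varepsilon$ be the function on $D_2$ equal to $1$ at these five elements, to $-1$ at $0$, and to $0$ elsewhere. It is invariant under every isometry of $D_2$.

For an isotropic line $a\subset\ol T$, the space $a^\perp/a$ has an orthogonal basis $\alpha_1,\alpha_2,\alpha_3$, given by roots in the three components of $3\mathrm A_2$. The $\pm\alpha_i$ are its only vectors of norm $-2$. Using the Legendre symbol, put
\[
\psi_a(x)=\prod_{i=1}^3\Bigl(\frac{(x,\alpha_i)}3\Bigr)\quad(x\in a^\perp),\qquad\psi_a(x)=0\quad(x\notin a^\perp).
\]
This function depends on the basis only up to sign.

\subsection{Lemma}\label{weil}
The function $F_a=\varepsilon\otimes\psi_a$ is invariant under the Weil representation. If $r\in T$ satisfies $r^2=-2$ and $\bar r\perp a$, then the reflection $s_r$ sends $F_a$ to $-F_a$.

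\medskip\noindent
{\bf Proof.}
The five elements $vv^*\in D_2$ are pairwise non-orthogonal, and their ten sums in pairs are the anisotropic elements. So the Gauss sum of $D_2$ is $6-10=-4$. The Fourier transform of $\varepsilon$ takes the value $-1+5=4$ at $0$, the value $-1+1-4=-4$ at each $vv^*$, and the value $-1-2+3=0$ elsewhere. Hence $\varepsilon$ is invariant.

The odd functions on $\FF_3\alpha_i$ form a one-dimensional subrepresentation of the Weil representation of this group. On it $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ acts by $\ee(-1/3)$. This matrix generates the abelianization of $\mathrm{SL}_2(\ZZ)$, so the cube of this character is trivial. Thus the product of the three Legendre symbols is invariant on $a^\perp/a$. Pulling back to $a^\perp$ and extending by zero intertwines the Weil representations, so $\psi_a$ is invariant.

Finally, $\bar r$ maps to some $\pm\alpha_i$ in $a^\perp/a$. Hence $s_r$ preserves $a^\perp$ and changes the sign of exactly one factor of $\psi_a$.
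\hfill$\Box$

\medskip
Put $\Theta_a=6\Psi_{F_a}$. These forty functions are defined up to sign, and $\OO^+(T)$ permutes them transitively up to sign. They are modular forms of weight one for the group
\[
\G'=\ker(\OO^+(T)\to\OO(\ol T)),\qquad\G=\{\pm1\}\times\G'.
\]

\subsection{Proposition}\label{series}
For the line $a$ spanned by $(1,0,0)$, we have
\[
\pm\Theta_a(\tau)=\theta(\tau)+2\theta(2\tau).
\]

\noindent
{\bf Proof.}
The vector $(0,i,B/2)$ is orthogonal to $a$ only for $i=0$, so only this term survives in (\ref{fourier}). Write $B=\ell\,uu^*$, where $\ell\geq1$ and $u\in\cE^2$ is primitive and unique up to the six units. Then $\varepsilon(B)=(-1)^{\ell-1}$.

The space $a^\perp/a$ consists of the symmetric matrices over $\FF_3$, and we may take
\[
\alpha_1=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad\alpha_2=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad\alpha_3=\begin{bmatrix}1&-1\\-1&-1\end{bmatrix}.
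\]
Let $(u_1,u_2)\in\FF_3^2$ be the reduction of $u$. Up to a fixed sign, $\prod_i(uu^*,\alpha_i)$ equals
\[
(u_1^2+u_2^2)(u_1^2+u_1u_2-u_2^2)(u_1^2-u_1u_2-u_2^2),
\]
and this is $1$ for every $(u_1,u_2)\ne0$. So with a suitable sign of $\psi_a$ we have
\[
F_a(0,0,B/2)=(-1)^{\ell-1}\Bigl(\frac\ell3\Bigr).
\]
The map $B\mapsto B^\sharp$ permutes the matrices $\ell\,uu^*$ and preserves $\ell$. Hence
\[
\Psi_{F_a}(\tau)=c+\sum_u\sum_{N\geq1}\Bigl(\sum_{\ell\mid N}(-1)^{\ell-1}\Bigl(\frac\ell3\Bigr)\Bigr)\ee(Nu^*\tau u/3),
\]
where $u$ runs over the primitive vectors modulo units.

Put $b(N)=\sum_{\ell\mid N}(\frac\ell3)$, and let $b(N/2)=0$ for odd $N$. Since $(\frac23)=-1$, the inner sum equals $b(N)+2b(N/2)$. The ring $\cE$ has $6b(N)$ elements of norm $N$. Therefore $6\Psi_{F_a}(\tau)-\theta(\tau)-2\theta(2\tau)$ is a constant.

On diagonal matrices, each of the three terms is a modular form of weight one in the first entry, for a subgroup of finite index in $\mathrm{SL}_2(\ZZ)$. So the constant is zero.
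\hfill$\Box$

\medskip
In particular no $\Theta_a$ vanishes identically. Twenty-seven of the forty functions are the translates $\Theta(\tau+B)$, where $B$ runs over the integral symmetric matrices modulo $3$.

\subsection{Proposition}\label{zeros}
The divisor of $\Theta_a$ on $\DD$ is the sum of the mirrors $r^\perp$ with $\bar r\perp a$, each with multiplicity one.

\medskip\noindent
{\bf Proof.}
By Lemma \ref{weil}, $\Theta_a$ vanishes on these mirrors. So $\prod_a\Theta_a$ has weight $40$ and vanishes to order at least $10$ on every mirror.

Borcherds \cite{B1} constructed a modular form $\Phi$ of weight $4$, with a character, for the lattice $\mathrm U\oplus\mathrm U(2)\oplus\mathrm E_8(-2)$. Its divisor is the reduced sum of the hyperplanes orthogonal to the $(-2)$-vectors. Embed $T$ in this lattice with orthogonal complement $\mathrm E_6(-2)$.

If a $(-2)$-vector does not lie in $T$, its projection to $\mathrm E_6(-2)\otimes\QQ$ has norm at most $-8/3$. Its projection to $T\otimes\QQ$ then has positive norm, so its hyperplane misses $\DD$. Thus the restriction of $\Phi$ to $\DD$ has simple zeros on the mirrors and no other zeros.

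Now $\prod_a\Theta_a/\Phi^{10}$ is a nonzero holomorphic modular form of weight $0$ for a subgroup of finite index. By the Koecher principle it is constant. Hence the $\Theta_a$ have no further zeros.
\hfill$\Box$

\section{Compactification and the graded ring}

\subsection{Proposition}\label{ratio}
For all isotropic lines $a$ and $b$, we have $Per^*(\Theta_a/\Theta_b)=\pm\gamma_a/\gamma_b$.

\medskip\noindent
{\bf Proof.}
Regard both sides as rational functions on $(\PP^2)^6$. By Propositions \ref{divisors}(2) and \ref{zeros}, the left side has no zeros or poles on the open set of sextuples in general position. The complement of this set is the union of the $21$ irreducible divisors $[\alpha]=0$.

A general point of $[\alpha]=0$ contains four points in general position, so the quotient map by $\mathrm{PGL}_3$ is smooth there. Blowing up such a sextuple gives a general nodal cubic surface with vanishing root $\alpha$. By Proposition \ref{divisors}(1), the valuation of $[\alpha]=0$ therefore restricts to the valuation of the image in $\XX$ of a mirror $r^\perp$ with $\bar r=\pm\bar\alpha$.

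The map $\DD\to\DD/\G$ is unramified along this mirror, because $s_r\notin\G$. By Proposition \ref{zeros}, the form $\Theta_a$ has order $1$ there if $\alpha\perp a$, and order $0$ otherwise. The same holds for $\gamma_a$ by its definition. So the two sides have the same divisor, and there are constants $c_a\neq0$ with
\[
Per^*(\Theta_a/\Theta_b)=c_a\gamma_a/c_b\gamma_b.
\]

The group $W$ permutes the $\Theta_a^2$, and it permutes the $\gamma_a^2$ up to a common factor. Hence $c_{wa}^2=\kappa(w)c_a^2$ for a character $\kappa$ of $W$. The stabilizer of $a$ contains a reflection. Since the reflections are conjugate and generate $W$, the character $\kappa$ is trivial. So all the $c_a^2$ are equal.
\hfill$\Box$

\subsection{Theorem}\label{main}
The map $Per$ is an isomorphism $\cC\to\XX$. The forms $\Theta_a$ have no common zero on $\XX$, and $[\pm\Theta_a]_a\circ Per$ is Coble's embedding.

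\medskip\noindent
{\bf Proof.}
A suitable power of $\Theta_a$ is a section of an ample line bundle on $\XX$. Hence $\Theta_a$ defines an ample effective $\QQ$-Cartier divisor $E_a$. The $E_a$ have no common component, by Proposition \ref{zeros} and because the boundary of $\XX$ has codimension at least two. Let $G_a\subset\cC$ be the hyperplane section $\gamma_a=0$. By (IV), the $G_a$ have no common point.

Choose a smooth projective variety with birational morphisms $u$ to $\cC$ and $v$ to $\XX$ such that $v=Per\circ u$. By Proposition \ref{ratio}, the divisor
\[
P=v^*E_a-u^*G_a
\]
does not depend on $a$. No prime divisor lies in all the $u^*G_a$, so $P=\min_av^*E_a$. Thus $P$ is effective and $v$-exceptional. By Proposition \ref{divisors}, every $v$-exceptional divisor is $u$-exceptional.

On a curve contracted by $u$, the divisor $P$ has the same degree as $v^*E_a$. So $P$ is $u$-nef, and the negativity lemma \cite[Lemma 3.39]{KM} gives $P\leq0$. Hence $P=0$, that is, $v^*E_a=u^*G_a$.

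Since $E_a$ and $G_a$ are ample, $u$ and $v$ contract the same curves. As $\cC$ and $\XX$ are normal, $Per$ is an isomorphism. It identifies $G_a$ with $E_a$, and the remaining assertions follow.
\hfill$\Box$

\medskip
Together with \ref{period} and Proposition \ref{series}, this proves Theorems B and C.

\subsection{Corollary}
The graded ring of modular forms for $\G'$ is
\[
\bigoplus_{k\geq0}H^0(\cC,\mathcal O_\cC(k)).
\]
It is the integral closure of $\CC[\Theta_a]_a$. Its part of weight one has dimension $10$ and is spanned by the $\Theta_a$.

\medskip\noindent
{\bf Proof.}
If $F$ has weight $k$, then $F/\Theta_a^k$ is a rational function on $\XX=\cC$. The form $F$ is holomorphic if and only if, for every $a$, this function is regular outside $G_a$. This gives the first assertion, and the others follow from (IV).
\hfill$\Box$

\subsection{Remark}
Dividing Theorem \ref{main} by $W$, we see that the period map identifies $\cM=\PP(1,2,3,4,5)$ with the Baily--Borel compactification of $\DD/\OO^+(T)$. This agrees with a theorem of Wang and Williams \cite{WW}. They show that the modular forms for the lattice $\mathrm U\oplus\mathrm U(2)\oplus\mathrm A_2(-1)$, which has the same orthogonal group as $T$, form a free algebra with generators of weights $2,4,6,8,10$.

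We end by returning to the surfaces studied in \cite{K1}.

\subsection{Corollary}
The divisor $I_{40}=0$ in the moduli space of marked cubic surfaces is irreducible, and it is birational to
\[
\Si_2/(\G_0(2)\cap\G(3)).
\]
Coble's covariants on it are the restrictions of the $\Theta_a$ to $\Si_2$.

\medskip\noindent
{\bf Proof.}
By (III), this divisor lies over the image of $\Si_2$. The domain $\Si_2$ belongs to the sublattice
\[
T_{ns}=\{(s,t,B):B\text{ is real}\}\cong\mathrm U\oplus\mathrm U(2)\oplus\langle-4\rangle,
\]
and $\OO^+(T_{ns})/\{\pm1\}=\G_0^*(2)/\{\pm1\}$ by \cite{K1}. The lattice $T$ contains $T_{ns}\oplus\langle-12\rangle$ with index $2$. It is glued along the unique nonzero element of $2(T_{ns}^\vee/T_{ns})$. So every isometry of $T_{ns}$ extends to $T$, and the stabilizer of $\Si_2$ acts on $\Si_2$ through $\G_0^*(2)$.

We have $\ol T=T_{ns}/3T_{ns}$. On this space $\G_0^*(2)$ acts, up to sign, through the standard isomorphism $\mathrm{PGSp}_4(\FF_3)\cong\mathrm{SO}_5(\FF_3)$. The group $\G_0(2)$ maps onto $\mathrm{Sp}_4(\FF_3)$. The Fricke involution is a similitude with multiplier $2$, which is not a square modulo $3$. Hence $\G_0^*(2)$ maps onto $W$, with kernel $\pm(\G_0(2)\cap\G(3))$. The assertions now follow from Theorem \ref{main}.
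\hfill$\Box$

\end{document}
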